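\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\sy}{\mathfrak s}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}

\title{Inverse Maxwell Theory of Thermoacoustics}
\author{Claude}
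\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the coefficients of the time-harmonic Maxwell
system from the power that the field deposits inside a body. These are
the internal data of thermoacoustic tomography. Earlier uniqueness
results for this system are perturbative and concern scalar
coefficients.

We prove global uniqueness. Finitely many generic illuminations, at one
frequency and from any open part of the boundary, determine fully
anisotropic permittivity, conductivity and permeability tensors together
with the Gr\"uneisen coefficient, up to one unavoidable constant. When
the whole boundary is illuminated, the reconstruction is Lipschitz
stable, with no loss of derivatives in the usual isotropic model. When
all illuminations are available, the pressure measured outside the body
determines these coefficients even if the sound speed is unknown.
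\end{abstract}

\section{Introduction}

In thermoacoustic tomography (TAT), a body is exposed to a short
microwave pulse. Joule heating makes the tissue expand, and the resulting
pressure wave is recorded outside the body. The interest of the method is
that the electrical properties of tissues vary widely, while ultrasound
resolves details much smaller than the electromagnetic wavelength.

The inversion is usually split into two steps. The acoustic step recovers
the deposited power from the recorded pressure. It is well understood
when the sound speed is known \cite{SU09}. The quantitative step recovers
the electrical coefficients from the deposited power. At microwave
frequencies the field $E$ obeys Maxwell's equations. In an isotropic
medium of conductivity $\sigma$ the data are proportional to
$\sigma|E|^2$, so that both the phase and the direction of $E$ are lost.

The quantitative step was analyzed by Bal, Ren, Uhlmann and Zhou
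\cite{BRUZ}, who recovered a sufficiently small scalar conductivity when
the other coefficients are known. Bal and Zhou \cite{BZ} considered a
scalar conductivity and a scalar permittivity. They showed that the
linearized problem is an elliptic system when there are enough
illuminations, which leads to uniqueness and stability near a given
medium. Explicit global reconstructions are known when Maxwell's
equations are replaced by a scalar equation \cite{AGJN,BU13}, but the
scalar model behaves quite differently \cite{BZ}. They are also known
when the data are vector fields, such as the magnetic field \cite{GB} or
an unknown scalar multiple of the electric field \cite{CY}. To our
knowledge, global uniqueness for the Maxwell system from power
measurements has remained open, even for scalar coefficients.

We settle this problem for smooth media, with no assumption of smallness
or isotropy and no knowledge of the coefficients at the boundary. The
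unknowns are three symmetric tensors and the Gr\"uneisen coefficient,
which converts heat into pressure. All nineteen functions are determined
up to a single constant. In diffusive photoacoustics, by contrast, the
Gr\"uneisen coefficient and the two optical coefficients cannot all be
recovered at one wavelength \cite{BR}.

Our starting point is an idea introduced by Bal and Uhlmann \cite{BU10}
for photoacoustics. They view internal data as solutions multiplied by a
common unknown factor. A divergence identity in which the coefficients do
not appear then gives transport equations for that factor, along vector
fields computed from the data. For suitable illuminations these fields
form a basis, and the factor is found by integration. In TAT the unknown
factor is a complex $3\times3$ matrix, and the identity is the
conservation of the total current. We show that this identity reduces the
matrix to a scalar, which solves a transport system of the type found in
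\cite{BU10}. It then remains to show that the currents determine the
coefficients. This rests on the factorization of a quartic polynomial
attached to the principal symbol.

Several other ideas are borrowed. Superposed illuminations were used in
scalar TAT in \cite{AGJN}. Linear relations between solutions were
extracted from power densities for the conductivity equation in
\cite{MB}. The complex geometrical optics solutions of \cite{BU10} are
not available in anisotropic media, so we use a duality argument of Runge
type, as in \cite{BU13}. The number of solutions is then reduced by
general position, as in \cite{GW,AC22}.

We also remove the assumption that the sound speed is known. For a single
source, the joint recovery of speed and source has been obtained under
structural hypotheses \cite{FH,LU,KU}, and its linearization is unstable
\cite{SU13}. The use of many illuminations for this purpose was proposed
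in \cite{KS}, in a model of sectional imaging.

Section \ref{sec:main} describes the model and states the results. The
problem with internal data is solved in section \ref{sec:internal}, and
the unknown sound speed is treated in section \ref{sec:speed}.

\section{Thermoacoustic tomography and main results}\label{sec:main}

Let $X\subset\R^3$ be a bounded connected open set with smooth boundary
and outer normal $\nu$, and fix a frequency $\omega>0$. A \emph{medium}
is a quadruple $\m=(\eps,\sigma,\mu,\Gamma)$ of smooth functions on
$\bar X$. The permittivity $\eps$, the conductivity $\sigma$ and the
permeability $\mu$ are real symmetric positive definite matrices, and the
Gr\"uneisen coefficient $\Gamma$ is a positive scalar. The medium is
\emph{isotropic} if the three matrices are scalar. A \emph{bounded class}
$\cM$ is a set of media that is bounded in $C^\infty(\bar X)$ and on
which the four coefficients have a common positive lower bound. We set
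$\gamma=\eps+i\sigma/\omega$. Dot and cross products are complex
bilinear.

Let $\Sigma\subset\pa X$ be open and nonempty. An \emph{illumination} is
an element of the Fr\'echet space $\cF$ of smooth complex tangential
fields on $\pa X$ supported in $\bar\Sigma$. The electric field $E=E_f$
generated by $f\in\cF$ solves
\begin{equation}\label{eq:maxwell}
 \cL E:=\curl\mu^{-1}\curl E-\omega^2\gamma E=0\ \text{ in }X,
 \qquad \nu\times E=f\ \text{ on }\pa X.
\end{equation}
Since $\sigma>0$, the associated sesquilinear form becomes coercive on
$H(\curl)$ after multiplication by a complex constant. The problem is
therefore uniquely solvable, also with a source $\cL E=F$. The regularity
theory for Maxwell's equations (see \cite{AC14} for complex coefficients)
gives, for integers $N\ge1$,
\begin{equation}\label{eq:forward}
 \|E\|_{H^N(X)}+\|\curl E\|_{H^N(X)}
 \le C\big(\|F\|_{H^N(X)}+\|f\|_{H^{N+1/2}(\pa X)}\big),
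\end{equation}
with $C$ uniform on bounded classes.

The internal datum associated with $f$ is the initial pressure
\[
 H_f=\Gamma\,\bar E_f\cdot\sigma E_f .
\]
Given $\mathbf f=(f_1,\dots,f_J)$, we write $E_j=E_{f_j}$. By
polarization, knowing the data for the $J^2$ illuminations
\begin{equation}\label{eq:polar}
 f_j\quad(1\le j\le J),\qquad
 f_j+f_l,\quad f_j+if_l\quad(1\le j<l\le J)
\end{equation}
is the same as knowing the Hermitian matrix
\begin{equation}\label{eq:data}
 d=(d_{jl})_{1\le j,l\le J},\qquad
 d_{jl}=\Gamma\,\bar E_j\cdot\sigma E_l .
\end{equation}
The quantitative problem of TAT is to recover $\m$ from $d$ for a fixed
$\mathbf f$. There is one obstruction. For a constant $\tau>0$, the
medium
\[
 \m_\tau=(\tau\eps,\ \tau\sigma,\ \tau^{-1}\mu,\ \tau^{-1}\Gamma)
\]
has the same fields $E_f$ and the same data $H_f$ as $\m$. The value of
any one coefficient at one point fixes $\tau$.

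Our first result says that there is no other obstruction. Throughout, a
tilde marks quantities associated with a second medium $\tilde\m$ and the
same illuminations.

\begin{theorem}\label{thm:uniq}
Let $\m$ be a medium and let $\Sigma\subset\pa X$ be open and nonempty.
There is a dense $G_\delta$ set of $\mathbf f\in\cF^{24}$ with the
following property: if $\tilde\m$ is any medium with $\tilde d=d$ in $X$,
then $\tilde\m=\m_\tau$ for some $\tau>0$.
\end{theorem}

When the whole boundary is illuminated, we obtain a global stability
estimate. The two media need not be close to each other.

\begin{theorem}\label{thm:stab}
Let $\m$ be a medium and let $\Sigma=\pa X$. There is an open dense set
of $\mathbf f\in\cF^{24}$ with the following property. For each integer
$k\ge2$ and each bounded class $\cM$ there is a constant $C$ such that
\begin{equation}\label{eq:stab}
 \inf_{\tau>0}\|\tilde\m-\m_\tau\|_{C^k(\bar X)}
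 \le C\|\tilde d-d\|_{C^{k+3}(\bar X)}
 \qquad\text{for all }\tilde\m\in\cM.
\end{equation}
\end{theorem}

In both theorems, $24$ can be replaced by $12$ if $\m$ and $\tilde\m$ are
isotropic. For general $\Sigma$, an estimate on interior subdomains is
given in Proposition \ref{prop:medium}.

In the model of \cite{BZ}, the loss of derivatives can be removed. The
relations \eqref{eq:polar} between the illuminations then need only hold
approximately.

\begin{theorem}\label{thm:sharp}
Let $\Sigma=\pa X$ and let $N\ge7$ be an integer. Let $\cM$ be a bounded
class of isotropic media with $\mu=1$ and $\Gamma=1$, and let $\m\in\cM$.
There are a nonempty open set of $(g_1,\dots,g_{144})\in\cF^{144}$ and a
constant $C$ such that, for all $\tilde\m\in\cM$,
\begin{equation}\label{eq:sharp}
 C^{-1}\|\tilde\gamma-\gamma\|_{H^N(X)}
 \le\sum_{l}\|\tilde H_{g_l}-H_{g_l}\|_{H^N(X)}
 \le C\|\tilde\gamma-\gamma\|_{H^N(X)}.
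\end{equation}
\end{theorem}

Finally we couple the two steps of TAT. A \emph{sound speed} is a smooth
positive function $c$ on $\R^3$ equal to $1$ outside $X$. We extend $H_f$
by zero, and define the pressure $p_f$ by
\begin{equation}\label{eq:wave}
 \pa_t^2p_f=c^2\Delta p_f\ \text{ in }\R\times\R^3,\qquad
 p_f(0)=H_f,\qquad \pa_tp_f(0)=0.
\end{equation}
No non-trapping condition is imposed.

\begin{theorem}\label{thm:speed}
Assume that $Y=\R^3\setminus\bar X$ is connected. Let $O\subset Y$ and
$\Sigma\subset\pa X$ be open and nonempty. If two pairs $(c,\m)$ and
$(\tilde c,\tilde\m)$ satisfy $p_f=\tilde p_f$ on $(0,\infty)\times O$
for every $f\in\cF$, then $\tilde c=c$ and $\tilde\m=\m_\tau$ for some
$\tau>0$.
\end{theorem}

We do not claim that the above numbers of illuminations, or the loss of
three derivatives in \eqref{eq:stab}, are optimal. Theorem
\ref{thm:speed} uses infinitely many illuminations and comes with no
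stability estimate.

\section{Inverse Maxwell problem with internal data}\label{sec:internal}

We work with the field $D=\gamma E$, which is a constant multiple of the
total current. We write $D_f=\gamma E_f$ and $D_j=\gamma E_j$. Set
$a=\gamma^{-1}$ and $b=\mu^{-1}$. Both matrices are symmetric, $b$ is
real and positive definite, and $\Re a=\bar a\eps a$ is positive
definite. Equation \eqref{eq:maxwell} gives
\begin{equation}\label{eq:D}
 LD:=\curl\big(b\curl(aD)\big)-\omega^2D=0,\qquad \dv D=0.
\end{equation}
The second equation is the same for all media.

\subsection{Complete families of illuminations}

Let $\cP^m$ be the space of divergence-free complex polynomial vector
fields of degree at most $m$. Then $\dim\cP^1=11$ and $\dim\cP^2=26$. We
denote by $T^m_xD$ the Taylor polynomial of order $m$ of
$y\mapsto D(x+y)$. A differential operator $P$ of order at most two
defines linear maps
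\[
 P_x:\cP^2\to\C^3,\qquad P_xQ=\big(P[Q(\cdot-x)]\big)(x),
\]
so that $(PD)(x)=P_xT^2_xD$ whenever $\dv D=0$.

For real $\xi\ne0$, let $\xi^\perp=\{v\in\C^3:\xi\cdot v=0\}$. If
$v\in\xi^\perp$, then $\frac12(\xi\cdot y)^2v$ belongs to $\cP^2$, and
its image under $L_x$ is
\begin{equation}\label{eq:symbol}
 \sy[a,b](\xi)v:=\xi\times b(\xi\times av),
\end{equation}
with $a$ and $b$ evaluated at $x$. The map $v\mapsto\xi\times av$ is a
bijection of $\xi^\perp$. Indeed, if $av$ is parallel to $\xi$, then
$\bar v\cdot av=0$, and so $v=0$. The same holds for $b$. Hence
$\sy[a,b](\xi)$ is a bijection of $\xi^\perp$, and $L_x$ maps the
homogeneous quadratic elements of $\cP^2$ onto $\C^3$. We define
\[
 \cS^1_x=\cP^1,\qquad \cS^2_x=\ker L_x\subset\cP^2 .
\]
By the above, the spaces $\cS^2_x$ form a smooth bundle of rank $23$, and
truncation maps $\cS^2_x$ onto $\cS^1_x$.

For $m\in\{1,2\}$, we call $\mathbf f$ \emph{$m$-complete} on a set
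$K\subset\bar X$ if $T^m_xD_1,\dots,T^m_xD_J$ span $\cS^m_x$ for each
$x\in K$. To construct such families we need unique continuation. We
recall the standard reduction, because $\gamma$ is both complex and
anisotropic.

\begin{lemma}\label{lem:ucp}
A distributional solution of $\cL E=0$ on a connected open set is smooth.
If it vanishes on a nonempty open subset, it vanishes identically.
\end{lemma}

\begin{proof}
Let $h=\mu^{-1}\curl E$. Then $\curl h=\omega^2\gamma E$ and
$\dv\gamma E=\dv\mu h=0$. For $j\ne l$, the difference
$\pa_jE^l-\pa_lE^j$ is a component of $\pm\mu h$. Modulo terms of order
at most one in $(E,h)$, we thus have
\[
 \sum_{j,n}\gamma_{nj}\pa_n\pa_jE^l\equiv
 \sum_{j,n}\gamma_{nj}\pa_n\pa_lE^j\equiv\pa_l\dv\gamma E=0 .
\]
The same computation applies to $h$, with $\mu$ in place of $\gamma$.
Hence $(E,h)$ solves a second order system with diagonal principal part.
Each diagonal entry has the form $P=\sum g_{nj}\pa_n\pa_j$ with $g$
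symmetric and $\Re g>0$. The system is elliptic, which gives smoothness.

For linearly independent real $\xi,\xi'$, the polynomial
$z\mapsto(\xi+z\xi')\cdot g(\xi+z\xi')$ has no real root. Deforming $g$
to $\Re g$ shows that it has one root in each half-plane, so its roots
are simple. Every smooth hypersurface $\{\psi=0\}$ is therefore strongly
pseudoconvex for $P$. By \cite[Chapter VIII]{H}, the Carleman estimate
\[
 \varrho^3\|e^{\varrho\varphi}u\|_{L^2}^2
 +\varrho\|e^{\varrho\varphi}\nabla u\|_{L^2}^2
 \le C\|e^{\varrho\varphi}Pu\|_{L^2}^2,\qquad \varphi=e^{\Lambda\psi},
\]
holds for $\Lambda$ large, then $\varrho$ large, and $u$ supported near a
given point of the hypersurface. Summing over the six components absorbs
the lower order terms. As in the scalar case, this gives uniqueness
across every smooth hypersurface, and the lemma follows.
\end{proof}

By a \emph{boundary cap} we mean a set $X\cap B(y,r)$, where $y\in\Sigma$
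and $r$ is so small that this set is connected and
$\pa X\cap B(y,r)\subset\Sigma$. Caps will be needed only in section
\ref{sec:speed}, where they provide localized fields in the spirit of
\cite{HLL}.

\begin{proposition}\label{prop:dual}
Let $V$ be either $X$ or a boundary cap, and let $x_0\in V$. Let $\ell$
be a linear form on $\cS^2_{x_0}$ such that
\[
 |\ell(T^2_{x_0}D_f)|\le C\|E_f\|_{L^2(X\setminus V)}
 \qquad\text{for all }f\in\cF.
\]
Then $\ell=0$. In particular, taking $V=X$, the map
$f\mapsto T^2_{x_0}D_f$ is onto $\cS^2_{x_0}$.
\end{proposition}

\begin{proof}
Extend $\ell$ to all polynomial fields of degree at most two. Then
$E\mapsto\ell(T^2_{x_0}(\gamma E))$ is a distribution $\ell'$ of order at
most two supported at $x_0$. By the Hahn--Banach theorem, there is
$\Phi\in L^2(X\setminus V)$ such that
$\langle\ell'-\Phi,E_f\rangle=0$ for all $f\in\cF$.

Push a small disc of $\Sigma$ adjacent to $V$ slightly outwards. This
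gives a smooth domain $X'\supset X$ for which
$V'=V\cup(X'\setminus X)$ is open and connected. Extend the medium to
$X'$. For $F\in C_c^\infty(X')$, let $GF$ solve $\cL GF=F$ in $X'$ with
zero tangential trace. Define a distribution $w$ on $X'$ by
\[
 \langle w,F\rangle=\langle\ell'-\Phi,GF\rangle .
\]
Since $\cL$ is formally symmetric for the bilinear pairing,
$\cL w=\ell'-\Phi$. If $F$ is supported in $X'\setminus\bar X$, then
$GF|_X=E_f$ for some $f\in\cF$. Hence $w=0$ in $X'\setminus\bar X$, and
Lemma \ref{lem:ucp} gives $w=0$ in $V'\setminus\{x_0\}$. From now on we
work in $V$, where $\cL w=\ell'$ and
\[
 w=\sum_{m\ge0} w_m(\pa)\delta_{x_0}.
\]
The sum is finite, and $w_m(\xi)$ is a vector of homogeneous polynomials
of degree $m$.

If $g$ is symmetric with $\Re g>0$ and $\xi\neq0$ is real, then
$u\mapsto(\xi\times u,\xi\cdot gu)$ is injective on $\C^3$. Looking at
the terms of highest order, we find that every vector distribution $u$
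supported at $x_0$ satisfies
\[
 \ord u+1\le\max(\ord\curl u,\ \ord\dv gu),
\]
with the convention $\ord0=-\infty$. We apply this first to
$h=\mu^{-1}\curl w$, for which $\dv\mu h=0$ and
$\curl h=\ell'+\omega^2\gamma w$. We then apply it to $w$, for which
$\omega^2\dv\gamma w=-\dv\ell'$. This gives
\[
 \ord h+1\le\max(2,\ord w),\qquad \ord w+1\le\max(\ord h,3).
\]
It follows that $\ord w\le2$ and $\ord\curl w\le1$. Thus
$\xi\times w_m(\xi)=0$ for $m=1,2$, so these two polynomial vectors are
multiples of $\xi$. We can therefore write
$w=w_0\delta_{x_0}+\nabla\phi$, with $\phi$ supported at $x_0$. For
smooth $E$,
\[
 \langle\ell',E\rangle=\langle w,\cL E\rangle
 =w_0\cdot\cL E(x_0)+\omega^2\langle\phi,\dv\gamma E\rangle .
\]
If $Q\in\cS^2_{x_0}$ and $E=aQ(\cdot-x_0)$, both terms on the right
vanish. Hence $\ell(Q)=0$.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $(m,J)=(1,12)$ or $(2,24)$. Let $K$ be a compact subset of $X$, or
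let $K=\bar X$ and $\Sigma=\pa X$. Then the families that are
$m$-complete on $K$ form an open dense subset of $\cF^J$.
\end{corollary}

\begin{proof}
Openness follows from \eqref{eq:forward}. By Proposition \ref{prop:dual}
and compactness, some finite family $(g_1,\dots,g_n)$ is $m$-complete on
a neighborhood $U$ of $K$ in $\bar X$. When $K=\bar X$, we obtain it by
extending the medium to a domain containing $\bar X$, applying the
proposition there, and taking traces on $\pa X$.

Given $\mathbf f\in\cF^J$, consider the families $f_j+\sum_lz_{jl}g_l$
with $z\in\C^{Jn}$. For each $x\in U$, the map from $z$ to the $J$ Taylor
polynomials is affine and onto $(\cS^m_x)^J$. Since $J=\dim\cS^m_x+1$,
the tuples that fail to span form a finite union of manifolds of complex
codimension at least two. The pairs $(x,z)$ at which completeness fails
thus form a finite union of manifolds of real codimension at least four.
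As $x$ has three dimensions, their projection to $\C^{Jn}$ has measure
zero. Hence there are arbitrarily small $z$ that give an $m$-complete
family.
\end{proof}

Completeness on $K$ persists under small changes of the medium, and a
bounded class has compact closure. A larger finite family can therefore
be chosen complete on $K$ for all media of a given bounded class at once.

\subsection{Vector fields and reconstruction of the currents}
\label{sec:currents}

We first describe the reconstruction for a $1$-complete family. Near a
given point we may assume, after relabeling, that $D_1,D_2,D_3$ are
independent. Write $D_j=\sum_{l\le3}c_{lj}D_l$. The functions $c_{lj}$
are known, since they solve the invertible system
$\sum_{l\le3}d_{nl}c_{lj}=d_{nj}$, $1\le n\le3$. Taking divergences
gives
\begin{equation}\label{eq:linear}
 \sum_{l\le3}\nabla c_{lj}\cdot D_l=0,\qquad 1\le j\le J .
\end{equation}
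By completeness, the matrices
$\sum_lD_l\otimes\nabla c_{lj}=\nabla D_j-\sum_lc_{lj}\nabla D_l$ span
the trace-free matrices. A triple $(MD_1,MD_2,MD_3)$ therefore solves the
linear system \eqref{eq:linear} only if the matrix $M$ is scalar. Choose
a smooth nonzero solution $(\beta_1,\beta_2,\beta_3)$ of this known
system. Then $D_l=\lambda\beta_l$ for an unknown scalar $\lambda$, and
\begin{equation}\label{eq:transport}
 \beta_l\cdot\nabla\lambda+(\dv\beta_l)\lambda=0,\qquad l=1,2,3.
\end{equation}
This is a transport system of the form used in \cite[Section 3.3]{BU10}.
The $\beta_l$ are a basis, so it determines $\lambda$, and all the $D_j$,
up to one complex constant.

We now make this argument quantitative. The following conventions remain
in force until the end of section \ref{sec:tensors}. Let
$\Omega\subset X$ be a connected open set with smooth boundary, possibly
$X$ itself, and let $\mathbf f$ be $1$-complete on $\bar\Omega$ for $\m$.
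Fix an integer $k\ge2$ and a bounded class $\cM$. For $\tilde\m\in\cM$,
set
\[
 \delta=\|\tilde d-d\|_{C^{k+3}(\bar\Omega)} .
\]
We write $u=O_n$ when $\|u\|_{C^n(\bar\Omega)}\le C\delta$. Constants may
depend on $\m,\mathbf f,\cM,\Omega$ and $k$, but not on $\tilde\m$. By
\eqref{eq:forward}, the fields $\tilde D_j$ are bounded in every $C^n$.
We assume that $\delta\le\delta_0$ for a sufficiently small constant
$\delta_0>0$. No completeness is assumed for $\tilde\m$.

\begin{proposition}\label{prop:currents}
There is $\lambda_0\in\C$, with $C^{-1}\le|\lambda_0|\le C$, such that
\begin{equation}\label{eq:currents}
 \tilde D_j=\lambda_0D_j+O_{k+2},\qquad 1\le j\le J.
\end{equation}
\end{proposition}

\begin{proof}
Let $\DD$ be the $3\times J$ matrix with columns $D_j$. It has rank three
and the smooth right inverse $\DD^+=\DD^*(\DD\DD^*)^{-1}$. We have
$d=\DD^*\Theta\DD$, where $\Theta=\Gamma a^*\sigma a$ is positive
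definite. The third largest eigenvalue of $d$ is bounded below on
$\bar\Omega$. For small $\delta_0$ the same holds for $\tilde d$, so
$\tilde\DD\tilde\DD^*$ has a uniformly bounded inverse.

Let $\Pi=I-\DD^+\DD$. Since $d\,\Pi=0$,
\[
 \tilde\DD\Pi=\tilde\Theta^{-1}(\tilde\DD\tilde\DD^*)^{-1}\tilde\DD\,
 (\tilde d-d)\Pi=O_{k+3}.
\]
With the $3\times3$ multiplier $M=\tilde\DD\DD^+$, this reads
$\tilde D_j=MD_j+O_{k+3}$. Both $D_j$ and $\tilde D_j$ are divergence
free. Letting $\dv$ act on the columns of $M$, we get
\[
 (\dv M)\cdot D_j+\tr(M\nabla D_j)=O_{k+2}.
\]
By completeness, each fixed element of $\cP^1$ is a linear combination of
the $T^1_xD_j$ with coefficients smooth in $x\in\bar\Omega$. It follows
that $\dv M=O_{k+2}$, and that $\tr(MZ)=O_{k+2}$ for each constant
trace-free matrix $Z$. The second statement says that
$M=\lambda I+O_{k+2}$, where $\lambda=\frac13\tr M$. The first then gives
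$\nabla\lambda=O_{k+1}$. Integrating along paths in $\bar\Omega$, we
obtain $\lambda=\lambda_0+O_{k+2}$ with $\lambda_0$ constant. This proves
\eqref{eq:currents}. The bounds on $\lambda_0$ follow from those on
$\tilde\DD$.
\end{proof}

\subsection{Reconstruction of the tensors, uniqueness and stability}
\label{sec:tensors}

Divergence-free fields see the symbol \eqref{eq:symbol} only on
$\xi^\perp$. We regard $\sy[a,b]$ as a function of the pairs $(\xi,v)$
with $\xi\in\R^3$ and $v\in\xi^\perp$. These functions lie in a
finite-dimensional vector space. Let
\begin{align*}
 \mathcal A&=\{za:\ z\in\C\setminus\{0\},\ a=a^T\in\C^{3\times3},\
 \Re a>0\},\\
 \mathcal B&=\{b=b^T\in\R^{3\times3}:\ b>0,\ \det b=1\}.
\end{align*}

\begin{lemma}\label{lem:algebra}
The map $(a,b)\mapsto\sy[a,b]$ is an injective immersion on
$\mathcal A\times\mathcal B$.
\end{lemma}

\begin{proof}
For a real unit vector $\xi$, let $a_\xi$ and $b_\xi$ be the $2\times2$
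matrices of the forms $a$ and $b$ in a real orthonormal basis of
$\xi^\perp$. They are invertible. The cross product with $\xi$ is the
projection on $\xi^\perp$ followed by a quarter turn. Writing $\adj$ for
the adjugate matrix, we deduce that
\begin{equation}\label{eq:adj}
 \sy[a,b](\xi)=-\adj(b_\xi)\,a_\xi,\qquad
 \det\sy[a,b](\xi)=q_a(\xi)q_b(\xi),
\end{equation}
where $q_a(\xi)=\xi\cdot\adj(a)\xi$. The forms $q_a$ and $q_b$ are
nondegenerate in three variables, and hence irreducible over $\C$.

We shall use the following observation twice.

$(*)$ \emph{Let $b'$ be real and symmetric. If
$\adj(b_\xi)b'_\xi=\adj(b'_\xi)b_\xi$ for all $\xi$, then $b'$ is a
multiple of $b$.}

Indeed, $Z=\adj(b_\xi)b'_\xi$ then satisfies $Z=\adj Z=(\tr Z)I-Z$, so
$Z$ is scalar. The quotient $v\cdot b'v/v\cdot bv$ is thus constant on
each real plane, and hence constant.

Suppose that $\sy[a,b]=\sy[a',b']$. It suffices to show that $b'=b$, for
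then \eqref{eq:adj} gives $a'_\xi=a_\xi$ for all $\xi$, that is, $a'=a$.
By unique factorization of the quartic $q_aq_b=q_{a'}q_{b'}$, either $b'$
is a multiple of $b$, or $a=zb'$ and $a'=z'b$ with $z,z'\ne0$. In the
second case,
\[
 z\adj(b_\xi)b'_\xi=z'\adj(b'_\xi)b_\xi .
\]
The two matrix products have the same positive trace, so $z=z'$ and
$(*)$ applies. In both cases $b'$ is a multiple of $b$, and the
normalization gives $b'=b$.

Now let $(\dot a,\dot b)$ be in the kernel of the differential. Then
$\tr(b^{-1}\dot b)=0$ and
\begin{equation}\label{eq:kernel}
 \adj(\dot b_\xi)a_\xi+\adj(b_\xi)\dot a_\xi=0,\qquad
 \dot q_aq_b+q_a\dot q_b=0.
\end{equation}
It suffices to show that $\dot b$ is a multiple of $b$, for then
$\dot b=0$, and $\dot a=0$ follows. The differential of $\adj$ at $b$ is
\[
 Z\mapsto\tr(b^{-1}Z)b^{-1}-b^{-1}Zb^{-1}.
\]
It is injective and maps $b$ to $2\adj b$. If $a$ is not a multiple of
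$b$, then \eqref{eq:kernel} shows that $q_b$ divides $\dot q_b$, so
$\dot b$ is a multiple of $b$. Otherwise we may assume that $a=b$, since
$\sy$ is linear in $a$. The second equation in \eqref{eq:kernel} then
gives $\dot a=-\dot b$, and the first is the hypothesis of $(*)$ for
$b'=\dot b$.
\end{proof}

An injective immersion is an embedding near any compact set. For each
compact subset of $\mathcal A\times\mathcal B$, there is therefore a
smooth compactly supported map $\Xi$ on the space of symbols such that
$\Xi(\sy[a,b])=(a,b)$ on that subset.

\begin{proposition}\label{prop:medium}
Assume in addition that $\mathbf f$ is $2$-complete on $\bar\Omega$, or
that both media are isotropic. There are constants $\tau>0$ and
$\theta\in\C$, with $\tau$ and $|\theta|$ in $[C^{-1},C]$, such that
\begin{equation}\label{eq:medium}
 \tilde\gamma=\tau\gamma+O_k,\quad
 \tilde\mu=\frac{\mu}{\tau}+O_k,\quad
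 \tilde\Gamma=\frac{\Gamma}{\tau|\theta|^2}+O_k,\quad
 \tilde E_j=\theta E_j+O_k .
\end{equation}
\end{proposition}

\begin{proof}
Since $\tilde L\tilde D_j=0$, Proposition \ref{prop:currents} gives
\begin{equation}\label{eq:LD}
 \tilde LD_j=O_k,\qquad 1\le j\le J .
\end{equation}
We compare $\tilde L$ with $L$ one order at a time.

\emph{Second order terms.} We claim that there are scalar functions
$r>0$, $s$ and $\kappa=rs$, bounded in every $C^n$ together with their
reciprocals, such that
\begin{equation}\label{eq:claim}
 \tilde a=sa+O_k,\qquad \tilde b=rb+O_k,\qquad
 \tilde L_x=\kappa L_x+O_k\ \text{ on }\cP^2 .
\end{equation}
If both media are isotropic, take $s=\tilde a/a$ and $r=\tilde b/b$. The
operator $\tilde L-\kappa L$ is then of first order, and \eqref{eq:claim}
follows from \eqref{eq:LD} and $1$-completeness.

In the general case, let $L_x^+$ be a right inverse of $L_x$, smooth in
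$x$. The projection $I-L_x^+L_x$ takes values in $\cS^2_x$. By
$2$-completeness and \eqref{eq:LD}, $\tilde L_x(I-L_x^+L_x)=O_k$. In
other words,
\[
 \tilde L_x=KL_x+O_k,\qquad K=\tilde L_xL_x^+\in\C^{3\times3}.
\]
In particular, $\sy[\tilde a,\tilde b](\xi)=K\sy[a,b](\xi)+O_k$ on
$\xi^\perp$. Both symbols are bijections of $\xi^\perp$, so
$\xi\cdot Kv=O_k$ for each fixed pair of orthogonal real vectors $\xi,v$.
The corresponding matrices $v\otimes\xi$ span the trace-free matrices.
Hence $K=\kappa I+O_k$ with $\kappa=\frac13\tr K$. This is the last
assertion of \eqref{eq:claim}, and it implies that
\[
 \sy[\tilde a,\tilde b]=\sy[\kappa a,b]+O_k .
\]
The left side is bounded away from zero uniformly on $\cM$. So is
$\kappa$, if $\delta_0$ is small. Set $e=(\det b)^{1/3}$ and
$\tilde e=(\det\tilde b)^{1/3}$. The pairs
$(\tilde e\tilde a,\tilde b/\tilde e)$ and $(e\kappa a,b/e)$ take values
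in a fixed compact subset of $\mathcal A\times\mathcal B$, and their
symbols differ by $O_k$. Composing with $\Xi$ shows that the pairs
themselves differ by $O_k$. This proves \eqref{eq:claim}, with
$r=\tilde e/e$ and $s=\kappa/r$.

\emph{First order terms.} Let $L'$ be the operator in \eqref{eq:D} with
coefficients $(sa,rb)$. Set $\alpha=\nabla s/s$ and
$\eta=\nabla\kappa/\kappa$. The product rule gives
$L'-\kappa L=\kappa R$, where, with $E=aD$,
\begin{equation}\label{eq:R}
 RD=\curl\big(b(\alpha\times E)\big)
 +\eta\times b(\curl E+\alpha\times E)+\omega^2(1-\kappa^{-1})D .
\end{equation}
By \eqref{eq:claim}, the coefficients of order one in $\tilde L-L'$ are
$O_{k-1}$, and those of order zero are $O_{k-2}$. Using the last part of
\eqref{eq:claim}, we see that $R_xQ=O_{k-1}$ when $Q\in\cP^1$ is
homogeneous of degree one, and that $R_xQ=O_{k-2}$ when $Q$ is constant.
The choice $Q=(\xi\cdot y)v$, with $\xi$ real and $v\in\xi^\perp$, gives
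\begin{equation}\label{eq:first}
 \xi\times b(\alpha\times av)+\eta\times b(\xi\times av)=O_{k-1}.
\end{equation}

The linear map that sends $(\alpha,\eta)\in\C^6$ to the left side of
\eqref{eq:first}, viewed as a function of $(\xi,v)$, is injective. To see
this, suppose that the left side vanishes identically. Its dot product
with $\xi$ gives $(\xi\times\eta)\cdot b(\xi\times av)=0$. We can choose
$v\in\xi^\perp$ so that $\xi\times av=\overline{\xi\times\eta}$. Since
$b>0$, we get $\xi\times\eta=0$ for all $\xi$, and so $\eta=0$. Next fix
a real $v\neq0$ and use two independent vectors $\xi$ orthogonal to $v$.
This gives $\alpha\times av=0$. The vectors $av$ span $\C^3$, so
$\alpha=0$.

This injective map depends smoothly on $x\in\bar\Omega$, so it has a
smooth left inverse. Hence \eqref{eq:first} implies that
$\alpha=O_{k-1}$ and $\eta=O_{k-1}$.

\emph{Terms of order zero.} Applying \eqref{eq:R} to a constant field now
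gives $\kappa-1=O_{k-2}$. Since $\nabla\kappa=O_{k-1}$, we have in fact
$\kappa=1+O_k$. Moreover $\nabla r=r(\eta-\alpha)=O_{k-1}$. Thus
$r=\tau+O_k$, where $\tau>0$ is the value of $r$ at some point, and
$s=\tau^{-1}+O_k$. The first two relations in \eqref{eq:medium} follow
from \eqref{eq:claim}. The last one follows from \eqref{eq:currents},
with $\theta=\lambda_0/\tau$. We insert it in \eqref{eq:data}. As the
$E_j$ span $\C^3$, we obtain
$|\theta|^2\tilde\Gamma\tilde\sigma=\Gamma\sigma+O_k$, which gives the
remaining relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
By Corollary \ref{cor:generic} and Baire's theorem, the families in
$\cF^{24}$ that are $2$-complete on $X$ form a dense $G_\delta$ set. Take
such a family and assume that $\tilde d=d$. Proposition \ref{prop:medium}
applies with $\delta=0$ on each ball whose closure lies in $X$. The
constants $\tau$ and $\theta$ agree on overlapping balls, and so are the
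same throughout $X$. By continuity, $\tilde E_j=\theta E_j$ on $\bar X$.
Both fields have tangential trace $f_j$, and some $f_j$ is nonzero. Hence
$\theta=1$ and $\tilde\m=\m_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Take a family that is $2$-complete on $\bar X$. If $\delta>\delta_0$,
then \eqref{eq:stab} holds with $\tau=1$, because $\cM$ is bounded.
Otherwise we use Proposition \ref{prop:medium} with $\Omega=X$. Taking
tangential traces in the last relation of \eqref{eq:medium} gives
$|\theta-1|\le C\delta$, and \eqref{eq:stab} follows.
\end{proof}

For isotropic media, the same two proofs apply to $1$-complete families
in $\cF^{12}$.

\subsection{Stability without loss of derivatives}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We write $\|\cdot\|_n$ for the norm of $H^n(X)$. Let
$\mathbf f\in\cF^{12}$ be $1$-complete on $\bar X$, and set
\[
 z=\tilde\gamma/\gamma-1,\qquad u_j=\tilde E_j-E_j,\qquad
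 \delta=\|\tilde d-d\|_N,\qquad \rho=\delta+\|z\|_{N-1}.
\]
The field $u_j$ has zero tangential trace and solves
$\tilde\cL u_j=\omega^2\gamma zE_j$. By \eqref{eq:forward},
\begin{equation}\label{eq:uj}
 \|u_j\|_n+\|\curl u_j\|_n\le C\|z\|_n,\qquad 1\le n\le N.
\end{equation}
Since $H^N(X)\subset C^5(\bar X)$, the proof of Theorem \ref{thm:stab}
with $k=2$ gives $\|\tilde\m-\m_\tau\|_{C^2}\le C\delta$ for some
$\tau\in[C^{-1},C]$. As $\tilde\mu=\mu$, we have $|\tau-1|\le C\delta$.
Hence $\|z\|_2\le C\delta$, and $z$ and $u_j$ are bounded by $C\delta$ in
$L^\infty$. They are also bounded in $H^N$, uniformly on $\cM$. By the
inequality
$\|vv'\|_N\le C(\|v\|_{L^\infty}\|v'\|_N+\|v\|_N\|v'\|_{L^\infty})$,
every quadratic expression in these functions and their conjugates has
$H^N$ norm at most $C\delta$.

Let $\EE$ be the matrix with columns $E_j$, let $\EE^+$ be a smooth right
inverse, and set $S=(\tilde\EE-\EE)\EE^+$. The columns of $S$ are
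combinations of the $u_j$ with smooth coefficients. The columns of $S+zI$
are the same combinations of the fields $u_j+zE_j$, which satisfy
\[
 \dv\big(\gamma(u_j+zE_j)\big)=-\dv(\gamma zu_j).
\]
With $\curl$ and $\dv$ acting on columns, this identity and \eqref{eq:uj}
give
\begin{equation}\label{eq:S}
 \|S\|_{N-1}+\|\curl S\|_{N-1}+\|\dv S+\nabla z\|_{N-1}\le C\rho .
\end{equation}
On the other hand,
\[
 (\EE^+)^*(\tilde d-d)\EE^+=\tilde\sigma(I+S)^*(I+S)-\sigma I .
\]
With $\phi=\frac12(\sigma/\tilde\sigma-1)$, this gives
$\|S+S^*-2\phi I\|_N\le C\delta$. Write the skew-symmetric part of the
real matrix $\Re S$ as $[w]$, where $[w]v=w\times v$. Then
\begin{equation}\label{eq:ReS}
 \|\Re S-\phi I-[w]\|_N\le C\delta .
\end{equation}
A direct computation shows that
\[
 \curl(\phi I+[w])=[\nabla\phi]+\nabla w-(\dv w)I .
\]
By \eqref{eq:S} and \eqref{eq:ReS}, this matrix is bounded by $C\rho$ in
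$H^{N-1}$. Its trace is $-2\dv w$, so $\dv w$ obeys the same bound.
Taking the symmetric part, we see that $\nabla w+\nabla w^T$ does as
well. Korn's inequality, applied to the derivatives of $w$ of order at
most $N-1$, yields $\|w\|_N\le C\rho$. The skew-symmetric part then gives
$\|\phi\|_N\le C\rho$. It follows that $\|\Re S\|_N\le C\rho$, and the
last term of \eqref{eq:S} gives $\|\Re z\|_N\le C\rho$. Now
\[
 \tilde\sigma-\sigma=-2\tilde\sigma\phi,\qquad
 |\gamma|^2\Re z=\eps(\tilde\eps-\eps)
 +\omega^{-2}\sigma(\tilde\sigma-\sigma),
\]
and $\eps>0$. Hence $\|z\|_N\le C(\delta+\|z\|_{N-1})$. We absorb the
last term by interpolation, using $\|z\|_2\le C\delta$, and obtain
$\|z\|_N\le C\delta$. This is the first inequality of \eqref{eq:sharp}
for the $144$ illuminations \eqref{eq:polar}.

Finally, $\tilde H_g-H_g=B(g,g)$ for a sesquilinear map $B$. Since $H^N$
is an algebra, \eqref{eq:forward} gives
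\[
 \|B(g,g')\|_N\le C\|z\|_N\|g\|_{H^{N+1/2}}\|g'\|_{H^{N+1/2}} .
\]
This proves the second inequality of \eqref{eq:sharp}. It also shows that
a small change in the illuminations changes the sum in \eqref{eq:sharp}
by at most a small multiple of $\|z\|_N$, uniformly on $\cM$. The first
inequality therefore persists on an open set.
\end{proof}

\section{Inverse thermoacoustic problem with unknown sound speed}
\label{sec:speed}

Let $A=-c^2\Delta$. This is a nonnegative self-adjoint operator on
$\mathcal H=L^2(\R^3,c^{-2}dx)$ with domain $H^2(\R^3)$. We write
$U(t)=\cos(t\sqrt A)$, so that $p_f(t)=U(t)H_f$. The operator $A$ has no
eigenvalues, by Rellich's theorem and unique continuation at positive
energy and by Liouville's theorem at zero. The mean of
$\|U(t)u\|^2_{\mathcal H}$ over $0<t<T$ therefore tends to
$\frac12\|u\|^2_{\mathcal H}$. The contribution of $X$ to this mean tends
to zero by the RAGE theorem \cite[Theorem XI.115]{RS}. Thus
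\begin{equation}\label{eq:norm}
 \|u\|_{\mathcal H}^2
 =\lim_{T\to\infty}\frac2T\int_0^T\|U(t)u\|_{L^2(Y)}^2\,dt,
 \qquad u\in\mathcal H.
\end{equation}
We first show that the thermoacoustic sources generate all of
$\mathcal H$.

\begin{lemma}\label{lem:sign}
Let $B\supset\bar X$ be an open ball, let $\zeta\in\R$, and let $v$ solve
$(c^2\Delta+\zeta)v=0$ in $B$. If $\int_XvH_fc^{-2}dx=0$ for all
$f\in\cF$, then $v=0$.
\end{lemma}

\begin{proof}
The function $v$ is smooth, and we may take it real since $H_f$ is real.
Suppose that $v\not\equiv0$. By unique continuation, either $v$ is
nonzero at some point of $\Sigma$, or $v=0$ on $\Sigma$ and $\pa_\nu v$
is nonzero at some point of $\Sigma$. In both cases, after a change of
sign, $v>0$ on some boundary cap $V$. Let $B'$ be a ball with center
$x_0$ and closure in $V$. Interior regularity and the hypothesis give
\[
 |E_f(x_0)|^2\le C\|E_f\|^2_{L^2(B')}
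 \le C'\int_VvH_fc^{-2}dx=-C'\int_{X\setminus V}vH_fc^{-2}dx
 \le C''\|E_f\|^2_{L^2(X\setminus V)} .
\]
By Proposition \ref{prop:dual}, every element of $\cS^2_{x_0}$ then
vanishes at the origin. This is false, since truncation maps
$\cS^2_{x_0}$ onto $\cP^1$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
The span of the functions $U(t)H_f$, for $t\in\R$ and $f\in\cF$, is dense
in $\mathcal H$.
\end{proposition}

\begin{proof}
Let $u$ be orthogonal to these functions. A finite measure on
$[0,\infty)$ is determined by its cosine transform. Hence $F(A)u$ is
orthogonal to every $H_f$, for each bounded Borel function $F$.

Let $\pi$ be the spectral measure of $u$, and let $B\supset\bar X$ be an
open ball. In three dimensions the embedding $H^2(B)\to L^2(B)$ is a
Hilbert--Schmidt operator. So is the map $F\mapsto(A+1)^{-1}F(A)u|_B$
from $L^2(d\pi)$ to $L^2(B)$, which therefore has a square integrable
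kernel. Multiplying this kernel by $1+\zeta$, we obtain functions
$v_\zeta\in L^2(B)$ such that
\[
 F(A)u=\int F(\zeta)v_\zeta\,d\pi(\zeta)\quad\text{in }B
\]
for all bounded Borel $F$ with bounded support. We test this identity
against countable dense sets of test functions and of sources $H_f$. For
$\pi$-almost every $\zeta$, we find that $(c^2\Delta+\zeta)v_\zeta=0$ in
$B$ and that $\int_Xv_\zeta H_fc^{-2}dx=0$ for all $f$. By Lemma
\ref{lem:sign}, $v_\zeta=0$. Letting $F$ increase to $1$ gives $u=0$ in
$B$. Since $B$ is arbitrary, $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
The difference $p_f-\tilde p_f$ is even in $t$, solves the free wave
equation in $\R\times Y$, and vanishes on $\R\times O$. Since $Y$ is
connected, it vanishes on $\R\times Y$ by Holmgren's theorem.

To a finite sum $u=\sum_lz_lU(t_l)H_{f_l}$ we associate
$\tilde u=\sum_lz_l\tilde U(t_l)\tilde H_{f_l}$. The identity
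$2U(t)U(t')=U(t+t')+U(t-t')$ shows that $U(t)u=\tilde U(t)\tilde u$ on
$Y$ for all $t$. By \eqref{eq:norm},
$\|u\|_{\mathcal H}=\|\tilde u\|_{\tilde{\mathcal H}}$. The map
$u\mapsto\tilde u$ is thus well defined. By Proposition
\ref{prop:cyclic}, it extends to an isometry
$W:\mathcal H\to\tilde{\mathcal H}$ such that
\[
 WU(t)=\tilde U(t)W,\qquad Wu=u\ \text{ on }Y .
\]
If $u$ vanishes in $X$, equality of the norms forces $Wu=u$ everywhere.
For such $u$, we conclude that $\tilde U(t)u=WU(t)u=U(t)u$ on $Y$. We
multiply by $e^{-t}$ and integrate over $t>0$. With
$G=(-\Delta+c^{-2})^{-1}$, and because $c=\tilde c=1$ on $Y$, this gives
\begin{equation}\label{eq:green}
 Gu=\tilde Gu\ \text{ on }Y\qquad\text{for all }u\in L^2(Y).
\end{equation}

Let $v$ and $\tilde v$ solve $\Delta v=c^{-2}v$ and
$\Delta\tilde v=\tilde c^{-2}\tilde v$ in a ball $B\supset\bar X$. Take
$\chi\in C_c^\infty(B)$ equal to $1$ near $\bar X$. Then $\chi v=Gu$ and
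$\chi\tilde v=\tilde Gu'$, with $u$ and $u'$ supported in $Y$.
Integration by parts and \eqref{eq:green} give
\[
 \int_X(c^{-2}-\tilde c^{-2})\,v\tilde v\,dx
 =\int_Y(\tilde Gu-Gu)\,u'\,dx=0 .
\]
The complex geometrical optics solutions of \cite{SyU} provide, for each
$\xi\in\R^3$, a sequence of such products $v\tilde v$ that converges to
$e^{i\xi\cdot x}$ in $L^1(X)$. Hence $c=\tilde c$.

Now $U(t)(H_f-\tilde H_f)$ vanishes on $Y$ for all $t$, and
\eqref{eq:norm} gives $H_f=\tilde H_f$ for every $f\in\cF$. Theorem
\ref{thm:uniq} concludes the proof.
\end{proof}

\end{document}
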